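\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Vb}{\overline V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Witt}{\mathrm{Witt}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title{Flag varieties of $p$-compact groups and closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

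\begin{abstract}
Bauer and Castellana asked whether the flag variety $X/T$ of a connected $p$-compact group is the $p$-completion of a manifold, and whether that manifold bounds. We answer both questions, for closed orientable manifolds, in terms of the Weyl group $W$ of $X$. We show that
\begin{itemize}
\item $X/T$ is the $p$-completion of a closed simply connected smooth manifold unless $W$ is one of twelve explicit reflection groups, up to rank one factors of odd order;
\item in these twelve cases, $X/T$ is not even the $p$-completion of an orientable Poincar\'e complex; the smallest example has dimension $16$ and occurs at every prime $p\equiv 1 \pmod 3$;
\item the manifold can be chosen to be an oriented boundary if and only if $W$ contains a reflection of order two.
\end{itemize}
The obstruction is the Witt class of a rational form of the coinvariant algebra of $W$, which we compute from the Galois action on $W$. When it vanishes, we construct the manifold by surgery at $p$, after solving the signature equation for its Pontryagin classes one prime at a time.
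\end{abstract}
\maketitle

\section{Introduction and main results}\label{S1}

\subsection{Introduction}
Let $G$ be a nonabelian compact connected Lie group with maximal torus $T$. The flag manifold $G/T$ is closed, simply connected and stably parallelizable, and by a theorem of Pittie and Smith \cite{PS75} it is a framed boundary. Its rational cohomology is the coinvariant algebra of the Weyl group.

Much of this carries over to the $p$-compact groups of Dwyer and Wilkerson \cite{DW94}. A connected $p$-compact group $X$ has a maximal torus $T$ and a Weyl group $W$, which acts on $V_p=\pi_2(BT)\otimes\Q$ as a finite group generated by (pseudo)reflections. The \emph{flag variety} $X/T$ is the homotopy fibre of $BT\to BX$, and
\begin{equation}\label{Borel}
H^*(X/T,\Z_p)\otimes\Q\ \cong\ \Q_p[V_p]\big/\bigl(\Q_p[V_p]^W_+\bigr).
\end{equation}
Bauer \cite{Bau04} showed that $X/T$ behaves stably like a framed manifold of dimension $2N$, where $N$ is the number of reflections in $W$.

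The space $X$ itself is always the $p$-completion of a closed parallelizable manifold. This was proved by Bauer and Pedersen \cite{BP06}, extending the theorem of Bauer, Kitchloo, Notbohm and Pedersen that finite loop spaces are manifolds \cite{BKNP04}. Bauer and Castellana \cite{BC06} then found a stable homotopy analogue of the Pittie--Smith theorem, and asked:
\begin{quote}
\emph{Is $X/T$ the $p$-completion of a manifold? If so, is this manifold a boundary?}
\end{quote}
The purpose of this paper is to answer these two questions. As in \cite{BKNP04, BP06}, the manifolds in question are understood to be closed and orientable. By a \emph{smoothing} of $X/T$ we mean a closed simply connected smooth manifold $M$ with a map $M\to X/T$ inducing an isomorphism on mod $p$ homology.

We use the Shephard--Todd numbering \cite{ST54} of irreducible reflection groups, and write $C_m$ for the cyclic group of order $m$ acting in rank one. When decomposing $W$ into irreducible factors, we ignore the subspace of fixed vectors.

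\begin{defi}\label{obstructed}
A reflection group is \emph{obstructed} if it is the product of a (possibly empty) collection of groups $C_m$ with $m$ odd and exactly one of the twelve groups
\[
G_4,\quad G_{25},\quad G_i,\quad G_4\times G_{25},\quad G_4\times G_i,\quad G_{25}\times G_i\qquad (i=16,18,20).
\]
\end{defi}

\begin{theorem}\label{MainT}
Let $X$ be a connected $p$-compact group with maximal torus $T$ and Weyl group $W$.
\begin{enumerate}
\item If $W$ contains a reflection of order two, then $X/T$ has a stably parallelizable smoothing. In particular, this smoothing is an oriented boundary.
\item If $W$ is obstructed, then $X/T$ is not mod $p$ equivalent to any closed orientable topological manifold, nor to any orientable Poincar\'e complex.
\item In all other cases $X/T$ has a smoothing, but every closed oriented manifold mod $p$ equivalent to $X/T$ has nonzero signature.
\end{enumerate}
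\end{theorem}

The groups $G_4$ and $G_{25}$ occur as Weyl groups for $p\equiv1\pmod 3$, the group $G_{16}$ for $p\equiv 1\pmod 5$, the group $G_{18}$ for $p\equiv1\pmod{15}$, and $G_{20}$ for $p\equiv 1,4\pmod{15}$. So the answer to the first question is negative for infinitely many primes, beginning with $p=7$. Note that $G_4\times G_4$ is not obstructed: if $W=G_4$, then $X/T$ has no smoothing, while $X/T\times X/T$ has one. Bauer and Castellana also asked whether a smoothing can carry a complex structure. We do not address that question.

We now describe the two halves of the proof and their relation to earlier work.

\subsection{Rational models and the obstruction}
The rational cohomology of a smoothing is a $\Q$-form of the algebra \eqref{Borel}, and its intersection form must come from a unimodular form over $\Z$. Such $\Q$-forms always exist, by work of Marin and Michel \cite{MM10}. The following example shows what can go wrong with the intersection form.

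\begin{example}\label{ExG4}
A $\Q$-form of the coinvariant algebra of $G_4$ is
\[
A=\Q[x,y]/(x^4+8xy^3,\ x^6-20x^3y^3-8y^6).
\]
Its socle has degree $8$ and is spanned by $x^3y^5$. We have $x^6y^2=-8\,x^3y^5$ and $y^8=-\frac72\,x^3y^5$, and the other monomials of degree $8$ vanish. In the basis $xy^3,\,x^2y^2,\,x^3y,\,y^4$, the intersection form on $A_4$ is
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus\begin{pmatrix}-8&1\\1&-7/2\end{pmatrix}.
\]
Its determinant is $-27$, and rescaling the socle changes the determinant by a fourth power. Hence $A$ is not the cohomology of a closed oriented $16$-manifold.
\end{example}

One such calculation is not enough, since the $\Q$-form is not unique. In fact, $G_4\times G_4$ is unobstructed only because it has a better $\Q$-form than $A\otimes A$. In Section~\ref{S2} we show that every $\Q$-form comes from a Galois-stable model of $W$, and we compute the Witt class of its intersection form. For this we use the Scheja--Storch form \cite{SS75} on the fibres of $V\to V/W$. The idea of computing such a form at the origin by moving to another fibre is due to Kass and Wickelgren \cite{KW19}, and the case of ordinary Weyl groups was treated by Knight, Swaminathan and Tseng \cite{KST19}. If all reflections have odd order, we find that the Witt class is, up to a scalar, the trace form of $W$ regarded as a Galois set (Lemma~\ref{fibre}). The resulting table is Theorem~\ref{Table}. The negative statements of Theorem~\ref{MainT} are deduced from it in Section~\ref{S3}.

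\subsection{Construction of smoothings}
Section~\ref{S4} follows the pattern of the realization theorem of Sullivan \cite[Theorem~13.2]{Su77} and Barge \cite{Bar76} for rational homotopy types. If $W$ contains a reflection of order two, the intersection form can be made hyperbolic, and a trivial normal bundle suffices. Otherwise the signature is nonzero. One then needs rational Pontryagin classes that produce this signature, satisfy the integrality conditions of oriented bordism, and come from a bundle that is fibre homotopy trivial at $p$. We find them by a local-global argument (Theorem~\ref{signT}). At the odd primes, it uses seven cases of a numerical fact about Bernoulli numbers that was verified by Krannich and Reinhold \cite{KR20}.

Appendix~\ref{AA} contains the version of local surgery that we need, with a proof.

\section{Rational models of reflection groups}\label{S2}
This section is purely algebraic. We describe the $\Q$-forms of a coinvariant algebra and compute their Witt classes. The main results are Proposition~\ref{even} and Theorem~\ref{Table}.

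\medskip
\noindent\emph{Notation.}
We fix an embedding $\Qb\subset\Qb_p$, and write $\Gamma_p\subset\Gamma$ for the absolute Galois groups of $\Q_p$ and $\Q$. For a $\Q$-vector space $V$, put $\Vb=V\otimes\Qb$. If $H$ is a mirror (reflecting hyperplane) of a reflection group $W$, then $\alpha_H$ is a linear form vanishing on $H$, $\rho_H$ is a root vector, and $e_H$ is the order of the pointwise stabilizer of $H$. Thus $N=\sum_H(e_H-1)$. Our reference for reflection groups is \cite{LT09}. In the Witt ring $\Witt(\Q)$ we write $n$ for $n\qf1$, and $w\sim w'$ means that $w'=\qf{c}w$ for some $c\in\Q^\times$.

\subsection{Forms of the coinvariant algebra}

\begin{defi}
A \emph{rational model} of a reflection group $W$ is a $\Q$-vector space $V$ together with a realization of $W$ as a $\Gamma$-stable reflection subgroup of $\GL(\Vb)$. The model is \emph{split at $p$} if $\Gamma_p$ acts trivially on $W$.
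\end{defi}

Every reflection group has a rational model \cite[Theorem~1.7, Corollary~1.8]{MM10}. Given one, we can choose basic invariants $y_1,\dots,y_r\in\Q[V]$. They define the quotient map $\pi\colon V\to\mathbb A^r$ and a $\Q$-form
\[
A(V)=\Q[V]/(y_1,\dots,y_r)
\]
of the coinvariant algebra. This is a graded Gorenstein algebra of dimension $|W|$. Its socle $A(V)_N$ is spanned by the Jacobian $J$ of $\pi$, which is a nonzero multiple of $\prod_H\alpha_H^{e_H-1}$. Recall that $g\cdot J=\det(g)J$ for $g\in W$, and that every polynomial transforming in this way is $J$ times an invariant.

\begin{lemma}\label{forms}
Let $W$ be a reflection group over $\Q_p$ without nonzero fixed vectors. If $B$ is a graded $\Q$-algebra such that $B\otimes\Q_p$ is isomorphic to the coinvariant algebra of $W$, then $B\cong A(V)$ for some rational model $V$ of $W$.
\end{lemma}

\begin{proof}
Two finite-dimensional graded $\Qb$-algebras that become isomorphic over $\Qb_p$ are isomorphic. Hence $B=\Q[V]/I$ with $V=B_1^*$, where $I\otimes\Qb$ is generated by the invariants of positive degree of a realization $W\subset\GL(\Vb)$. For $\gamma\in\Gamma$, the group $W'=\gamma(W)$ defines the same ideal. We must show that $W'=W$.

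Consider the polynomial $\Phi(x)=x^N\in B_N\cong\Q$ on $V^*$. It is nonzero, because $B$ is generated in degree one. As an element of $\mathrm{Sym}^N\Vb$, it satisfies $g\cdot\Phi=\det(g)^{-1}\Phi$ for $g\in W$. So it is divisible by $\rho_H^{e_H-1}$ for every $H$, and comparing degrees shows that it is a multiple of $\prod_H\rho_H^{e_H-1}$. It follows that $W$ and $W'$ have the same root lines, with the same orders.

Let $s\in W$ and $s'\in W'$ be reflections with the same root line and the same determinant. Then $s^{-1}s'$ is the identity on this line and on the quotient by it, so it is unipotent. It also permutes the finitely many root lines, which span $\Vb$, so some power of it is diagonalizable. Hence $s=s'$.
\end{proof}

\subsection{The Witt class}
Choose an isomorphism $\lambda\colon A(V)_N\to\Q$ and extend it by zero to the other degrees. Let $w(V)\in\Witt(\Q)$ be the class of the nondegenerate form $\lambda(ab)$ on $A(V)$. It is well defined up to $\sim$, and $w(V\oplus V')\sim w(V)\,w(V')$. It vanishes if $N$ is odd. If $N$ is even, it is the class of the intersection form on $A(V)_{N/2}$.

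For a finite $\Gamma$-set $S$, let $\tau(S)\in\Witt(\Q)$ be the class of the trace form of the corresponding \'etale algebra. Then $\tau$ takes disjoint unions to sums and products to products. The signature of $\tau(S)$ is the number of points fixed by complex conjugation.

\begin{lemma}\label{fibre}
Let $V$ be a rational model of $W$.
\begin{enumerate}
\item[(a)] Suppose that some $v\in\Vb$ with $\pi(v)\in\Q^r$ lies on exactly one mirror $H$, and that $e_H$ is even. Then $w(V)=0$.
\item[(b)] Suppose that all $e_H$ are odd. Then $w(V)\sim\tau(\pi^{-1}(y))$ for every regular value $y\in\Q^r$ of $\pi$. In particular, $w(V)\sim\tau(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula
\[
\eta(a)=\sum_{g\in W}g\cdot(a/J)=J^{-1}\sum_{g\in W}\det(g)^{-1}\,g\cdot a
\]
defines a $\Q[y_1,\dots,y_r]$-linear map $\Q[V]\to\Q[y_1,\dots,y_r]$ of degree $-N$, with $\eta(J)=|W|$. Consider the symmetric form $\eta(ab)$ on the free module $\Q[V]$. At $y=0$ it specializes to a form defining $w(V)$. Its determinant is homogeneous and nonzero at $0$, hence constant. By Harder's theorem, a nonsingular symmetric form over $\Q[t]$ is extended from $\Q$ (see \cite{KW19}). Restricting to lines through $0$, we see that for every $y\in\Q^r$ the specialization of $\eta(ab)$ to the coordinate ring $A_y$ of the fibre over $y$ represents $w(V)$.

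In case (a), take $y=\pi(v)$. Then $A_y\otimes\Qb$ is a product of copies of $\Qb[t]/(t^{e_H})$. If $\mathfrak n$ is the nilradical of $A_y$, the ideal $\mathfrak n^{e_H/2}$ has square zero and half the dimension of $A_y$. So the form is hyperbolic.

In case (b), the line spanned by $\delta=\prod_H\alpha_H^{(e_H-1)/2}$ is $\Gamma$-stable. We may therefore assume that $\delta\in\Q[V]$, and then $J=c\,\delta^2$ with $c\in\Q^\times$. For a regular value $y$, the algebra $A_y$ is \'etale and the form is $\mathrm{Tr}(ab/c\delta^2)$, which is isometric to $\qf c\,\mathrm{Tr}(ab)$. Finally, if $v\in V$ lies on no mirror, then $g\mapsto gv$ is an isomorphism of $\Gamma$-sets $W\to\pi^{-1}(\pi(v))$.
\end{proof}

The hypothesis of (a) holds whenever $W\cap\GL(V)$ contains a reflection, since we can take a general rational point of its mirror.

\subsection{Twisting}
Let $c\colon\Gamma\to W$ be a continuous cocycle. The fixed points of the action $\gamma*v=c_\gamma\,\gamma(v)$ on $\Vb$ form another rational model $V_c$, which we call a \emph{twist} of $V$. The invariants $y_i$ are rational for $V_c$ as well. In particular, the hypothesis of Lemma~\ref{fibre}(a) is preserved by twisting.

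In general, two structures over $\Q$ (or over $\Q_p$) for which $W$ is Galois-stable differ by a cocycle with values in the normalizer $\mathcal N(W)$ of $W$ in the general linear group. Suppose that the values lie in $\Gm W$, where $\Gm$ is the group of scalars. Since $\Gm W/W\cong\Gm$, Hilbert's Theorem~90 shows that they lie in $W$ after one of the two structures is multiplied by a scalar. We will combine this remark with the following fact \cite[3.13]{BMM99}, which is recalled in \cite[Section~3]{MM10}:
\begin{equation}\label{norm}
\mathcal N(G_i)=\Gm G_i\qquad\text{for } 4\le i\le 37,\ \ i\ne5,7,28.
\end{equation}

\begin{lemma}\label{twistinv}
If all $e_H$ are odd, then $w(V_c)\sim w(V)$ for every twist $V_c$.
\end{lemma}

\begin{proof}
Choose $v\in V$ and $v'\in V_c$ on no mirror. The fibre of $V_c$ over $\pi(v)$ is $Wv$, and $\gamma*(gv)=c_\gamma\gamma(g)\,v$. The fibre of $V$ over $\pi(v')$ is $Wv'$, and $\gamma(gv')=\gamma(g)c_\gamma^{-1}\,v'$. Thus $gv\mapsto g^{-1}v'$ is an isomorphism of $\Gamma$-sets, and Lemma~\ref{fibre}(b) applies.
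\end{proof}

\begin{lemma}\label{split}
Let $V$ be a rational model of an irreducible group $W$. If $\Gamma_p$ acts on $W$ by inner automorphisms, then some twist of $V$ is split at $p$.
\end{lemma}

\begin{proof}
The character of $W$ has values in $\Q_p$, and a reflection representation is realizable over its character field. So $V\otimes\Qb_p$ has a $\Q_p$-structure $V'$ with $W\subset\GL(V')$. The cocycle $c'$ comparing $V'$ with $V\otimes\Q_p$ acts on $W$ by inner automorphisms. By Schur's lemma its values lie in $\Gm W$, and after rescaling $V'$ they lie in $W$.

The map $\pi\colon V'\to\Q_p^r$ is open away from the mirrors. Hence there is a point $v'\in V'$ on no mirror with $\pi(v')\in\Q^r$. This point lies in $\Vb$. Define $c_\gamma\in W$ for $\gamma\in\Gamma$ by $c_\gamma\gamma(v')=v'$. Then $c$ is a cocycle, and it agrees with $c'$ on $\Gamma_p$ because $v'$ has trivial stabilizer. So $V_c\otimes\Q_p=V'$.
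\end{proof}

\subsection{Split models}

\begin{prop}\label{even}
Every reflection group $W$ over $\Q_p$ has a rational model $V$ that is split at $p$. If $W$ contains a reflection of order two, then $V$ can be chosen with $w(V)=0$.
\end{prop}

\begin{proof}
We may assume that $W$ is irreducible. By Lemma~\ref{split}, it suffices to find a model on which $\Gamma_p$ acts by inner automorphisms. If $W$ has a reflection of order two and $N$ is even, we also need the hypothesis of Lemma~\ref{fibre}(a).

For an ordinary Weyl group we take its rational reflection representation. For $G(de,e,n)$ we take the monomial matrices. Their entries lie in the character field, except for the dihedral groups. There an element of $\Gamma_p$ acts either trivially or as conjugation by the transposition matrix. These models contain a rational reflection unless $W=C_m$ with $m$ odd.

Now let $W$ be an exceptional group that is not a Weyl group. In any model, $\Gamma_p$ preserves the character of $W$, so it acts by automorphisms induced from $\mathcal N(W)$. By \eqref{norm}, these are inner unless $W$ is $G_5$ or $G_7$. For those two groups we use the models
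\begin{equation}\label{G5}
G_5=\bmu_3\times 2\mathrm T,\qquad G_7=\bmu_{12}\cdot2\mathrm T,
\end{equation}
where $\bmu_m$ denotes the scalar $m$-th roots of unity and $2\mathrm T\subset SU(2)$ is the group of Hurwitz units, with entries in $\Q(i)$. The second model has entries in its character field. In the first, $\Gamma_p$ fixes $\bmu_3$, while complex conjugation acts on $2\mathrm T$ as conjugation by $U=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in2\mathrm T$. This proves the first assertion.

Suppose that $W$ has rank two and that $e_H$ is even. The image of $W$ in $\mathrm{PGL}_2$ has three special orbits on $\mathbb P^1$, of sizes $(4,4,6)$, $(6,8,12)$ or $(12,20,30)$. The orbits of size $4$ have stabilizers of order $3$. So the orbit of $H$ is determined by its size, and it is $\Gamma$-stable in any model. Then $\pi(H\setminus0)$ is a $\Gamma$-stable orbit of $\Gm$ in $\mathbb A^2$, and it has a rational point by Hilbert's Theorem~90.

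The groups $G_{25}$ and $G_{32}$ have no reflection of order two. For $G_{23},G_{24},G_{26},G_{27},G_{33}$, the number $N=15,21,33,45,45$ is odd. It remains to exhibit models of $G_{29},G_{30},G_{31},G_{34}$ containing a rational reflection. The groups $G_{29}$, $G_{31}$, $G_{34}$ are generated by $G(4,4,4)$, $G(4,2,4)$, $G(3,3,6)$ respectively, together with the orthogonal reflection in the hyperplane $\sum x_i=0$. These are such models. For $G_{30}=W(H_4)$, take as roots the vectors $\pm e_i$, the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ and the even permutations of $\frac12(0,\pm1,\pm\phi,\pm\phi^{-1})$, where $\phi$ is the golden ratio. This set is preserved by the conjugation of $\Q(\sqrt5)$ followed by the exchange of the last two coordinates. This semilinear involution defines a model in which the reflection in $e_1$ is rational.
\end{proof}

\subsection{Groups without reflections of order two}
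The irreducible groups with all $e_H$ odd are the groups $C_m$ with $m$ odd and the seven groups in the table below. Put
\[
u=\qf3-1,\qquad v=\qf5-1 .
\]
In $\Witt(\Q)$ we have $4\qf a=4$ for all $a>0$, and $2\qf5=2$. Therefore
\begin{equation}\label{rel}
4u=0,\qquad 2v=0,\qquad u^2=2u,\qquad v^2=0 .
\end{equation}

\begin{theorem}\label{Table}
For each group in the following table other than $G_5$, every rational model has the stated Witt class, up to $\sim$. For $G_5$ the same holds for all twists of the model \eqref{G5}.
\[
\begin{array}{c|ccccccc}
\toprule
W&G_4&G_5&G_{16}&G_{18}&G_{20}&G_{25}&G_{32}\\
\midrule
N&8&16&48&88&40&24&80\\
w&2-u&4&4+v&4+v&4+v&6+u&8n\ \ (n\ge1)\\
\bottomrule
\end{array}
\]
Moreover, for $p\equiv1\pmod3$, the groups $G_4\times G_4$ and $G_{25}\times G_{25}$ have models split at $p$ with $w\sim4$ and $w\sim36$, respectively.
\end{theorem}

\begin{proof}
By \eqref{norm} and Lemmas~\ref{fibre} and~\ref{twistinv}, it suffices for the table to compute $\tau(W)$ in one model. The trace form of $\Q[t]/(t^m-1)$ gives $\tau(\bmu_m)=\qf m$ for odd $m$. Hence the trace forms of $\Q(\zeta_3)$ and $\Q(\zeta_5)$ have classes $u$ and $v$. The trace form of $\Q(i)$ is hyperbolic.

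\emph{The groups $G_5,G_{16},G_{18},G_{20}$.} Let $2\mathrm I\subset SU(2)$ be Klein's binary icosahedral group, the stabilizer in $\mathrm{SL}_2$ of $xy(x^{10}+11x^5y^5-y^{10})$. It is $\Gamma$-stable and has entries in $\Q(\zeta_5)$, and
\[
G_{16}=\bmu_5\times2\mathrm I,\qquad G_{18}=\bmu_{15}\times2\mathrm I,\qquad G_{20}=\bmu_3\times2\mathrm I .
\]
In both $2\mathrm T$ and $2\mathrm I$, the real elements form a cyclic subgroup of $SO(2)$ containing $U$. Neither group has an element of order $4j$ with $j>1$. So there are exactly four real elements, and they are rational. It follows that $\tau(2\mathrm T)=4$. Every nontrivial subgroup of $\mathrm{Gal}(\Q(\zeta_5)/\Q)$ contains complex conjugation, so the other $116$ elements of $2\mathrm I$ form $29$ free orbits. Thus $\tau(2\mathrm I)=4+29v=4+v$.

\emph{The groups $G_4,G_{25},G_{32}$.} Let $r_1,\dots,r_4$ be the unitary reflections with eigenvalue $\zeta_3$ and roots
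\[
\rho_1=e_3,\quad\rho_2=e_1+e_2+e_3,\quad\rho_3=e_2,\quad\rho_4=e_1-e_2-e_4 .
\]
The first two, three and four of them generate $G_4$, $G_{25}$ and $G_{32}$, of orders $24$, $648$ and $155520$, acting on the span of their roots \cite{ST54}. The entries lie in $\Q(\zeta_3)$ and $\bar r_i=r_i^{-1}$. If $a$ is the number of real elements of $W$, then
\begin{equation}\label{tauW}
\tau(W)=a+b\,u,\qquad b=\tfrac12(|W|-a).
\end{equation}
Since $G_4$ contains $-1$, the group $\langle r_i,r_{i+1}\rangle$ contains the element $z_i$ that is $-1$ on the span of $\rho_i,\rho_{i+1}$ and the identity on its orthogonal complement. The elements $z_1,z_2,z_3$ are signed permutation matrices with underlying permutations $(12),(13),(14)$. So for $G_{32}$ the number $a$ is divisible by $24$. Then $b$ is divisible by $4$, and $\tau(G_{32})=a$.

In the other two cases, note that a real element is orthogonal, has determinant $1$ and permutes the real root lines. The root lines of $G_{25}$ are spanned by the $e_i$ and the vectors $(1,\zeta_3^j,\zeta_3^l)$, and the real ones by $e_1,e_2,e_3,\rho_2$. Hence a real element is $\pm$ a permutation matrix, with the sign fixed by the determinant. As $z_1$ and $z_2$ generate six such elements, $(a,b)=(6,321)$. The group $G_4$ has two real root lines, which are not orthogonal, so $(a,b)=(2,11)$. Now \eqref{rel} and \eqref{tauW} give the stated classes.

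\emph{The squares.} Let $V$ be the above model of $W=G_4$ or $G_{25}$, which is split at $p$. Choose integers $x,y$ with $\nu=x^2+3y^2\equiv2\pmod p$, and put $D=2\nu$. Then $D$ is a square in $\Q_p$. It is not a square in $\Q$, since the $2$-adic valuation of $\nu$ is even. The $\Q$-vector space $V\otimes\Q(\sqrt D)$ is a model of $W\times W$ split at $p$. The group $\Gamma$ acts on $W\times W$ through $\mathrm{Gal}(\Q(\zeta_3,\sqrt D)/\Q)$, with generators $(g,h)\mapsto(\bar g,\bar h)$ and $(g,h)\mapsto(h,g)$.

Let $\beta=\qf{2,\nu}$ and $u'=\qf{2,-3\nu}$ be the classes of the trace forms of $\Q(\sqrt D)$ and $\Q(\sqrt{-3D})$. Sorting the orbits by their stabilizers, we get
\[
\tau(W\times W)=a+\tfrac12(a^2-a)\,\beta+b\,(u+u')+f\,\beta u ,
\]
where $f=\frac14(|W|^2-a^2-4b)$ equals $132$ for $G_4$ and $104646$ for $G_{25}$. The class $2\beta u$ is similar to an indefinite Pfister form of dimension $8$, so it vanishes by the Hasse--Minkowski theorem. Hence the last term is zero. Next, $4u'=0$ and $4\beta=8$. Since $\qf{1,3}$ represents $\nu$, we also have $\beta-u'=\qf\nu\qf{1,3}=\qf{1,3}=2+u$. Therefore
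\begin{align*}
\tau(G_4\times G_4)&=(2-u)+(\beta-u')=4,\\
\tau(G_{25}\times G_{25})&=(6+u)+16\beta-(\beta-u')=36.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{four}
Let $W$ be a nonempty product of groups from the table, defined over $\Q_p$ and not obstructed. Then $W$ has a model split at $p$ with $w\sim4n$ for some integer $n\ge 1$. Except when $W$ is $G_4\times G_4$ or $G_{25}\times G_{25}$, this model is a direct sum of models of the irreducible factors, with Witt classes as in the table.
\end{cor}

\begin{proof}
Each factor has a model split at $p$ with the class given in the table, by the proof of Proposition~\ref{even}. These classes lie in the ideal $\mathfrak m=(2,u,v)$ of the subring $\Z[u,v]\subset\Witt(\Q)$. By \eqref{rel}, both $\mathfrak m^3$ and $4\mathfrak m$ are contained in $8\Z$, and $(4+v)^2=16$. This covers all products with at least three factors, all products involving $G_5$ or $G_{32}$, and all products of two of $G_{16},G_{18},G_{20}$. The only other unobstructed products are the two squares.
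\end{proof}

\section{Flag varieties that are not manifolds}\label{S3}
In this section we prove part (2) of Theorem~\ref{MainT} and the statement about signatures in part (3). A mod $p$ equivalence induces an isomorphism on $\Z_p$-cohomology, so by \eqref{Borel} both follow from the next theorem.

\begin{theorem}\label{obsT}
Let $W$ be a reflection group over $\Q_p$ with no reflection of order two. Let $M$ be an oriented Poincar\'e complex such that $H^*(M,\Q_p)$ is isomorphic to the coinvariant algebra of $W$, with generators in degree two. Then $\sign(M)\ne0$, and $W$ is not obstructed.
\end{theorem}

\begin{proof}
We may assume that $W$ has no nonzero fixed vectors. By Lemma~\ref{forms}, we have $H^*(M,\Q)\cong A(V)$ for a rational model $V$, and $N$ is even. The intersection form of $M$ is unimodular over $\Z$, so its class in $\Witt(\Q)$ is the integer $\sign(M)$. By Lemma~\ref{fibre}(b),
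\begin{equation}\label{simsign}
\sign(M)\sim w(V)\sim\tau(W).
\end{equation}
Complex conjugation fixes the identity of $W$, so the signature of $\tau(W)$ is positive. This proves the first assertion.

For an odd prime $\ell$, the two residue maps combine to a ring homomorphism
\[
\partial_\ell\colon\Witt(\Q)\to\Witt(\F_\ell)[t]/(t^2-1),\qquad \qf c\mapsto\qf{\bar c},\quad\qf{\ell c}\mapsto\qf{\bar c}\,t\qquad(c\in\Z_{(\ell)}^\times).
\]
If $w$ is similar to an integer, then at least one of the two coefficients of $\partial_\ell(w)$ vanishes.

Suppose that $W$ is obstructed. The group $\Gamma$ permutes the irreducible factors of $W$ and preserves their ranks and orders. So it preserves each noncyclic factor, and $V$ is a direct sum of models of these factors and a model $V_0$ of a group of odd order. Thus $w(V)\sim w(V_0)\,w'$, where $w(V_0)$ has odd rank and $w'$ is given by Theorem~\ref{Table}. In $\Witt(\F_3)[t]/(t^2-1)$, where $\Witt(\F_3)=\Z/4$, we have
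\[
\partial_3(2-u)=3+3t,\qquad\partial_3(6+u)=1+t,\qquad\partial_3(4+v)=2 .
\]
We also have $\partial_5(4+v)=3+t$.

If there is one noncyclic factor, then both coefficients of $\partial_\ell(w')$ have odd rank, for $\ell=3$ or $\ell=5$. This remains true after multiplication by a class of odd rank. If there are two noncyclic factors, then $\partial_3(w')=2+2t$, and multiplication by a class of odd rank fixes this element. In either case both coefficients of $\partial_\ell(w(V))$ are nonzero, contradicting \eqref{simsign}.
\end{proof}

\section{Smoothings of flag varieties}\label{S4}
In this section we prove the existence statements of Theorem~\ref{MainT}. We first descend $X/T$ to a $p$-local space, then construct a normal map to it with the correct signature, and finally apply Proposition~\ref{surgery}. Throughout, $R=\Z_{(p)}$.

\subsection{Local models}
We use the following facts about a connected $p$-compact group $X$.
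\begin{enumerate}
\item[(F1)] $X$ is a product of the $p$-completion of a compact connected Lie group and of exotic simple $p$-compact groups, whose Weyl groups are irreducible and not defined over $\Q$. For $p=2$ the only exotic factor is $DI(4)$, with Weyl group $G_{24}$ \cite{AGMV08, AG09}.
\item[(F2)] $H^*(BX,\Z_p)\otimes\Q\cong\Q_p[V_p]^W$ \cite[Theorem~9.7]{DW94}. The space $X/T$ is simply connected, and $H^*(X/T,\Z_p)$ is free of finite rank and concentrated in even degrees \cite{AGMV08, AG09}.
\item[(F3)] $X/T$ satisfies Poincar\'e duality over $\Z_p$ in dimension $2N$, and its fundamental class is stably spherical (\cite{Bau04}; see also \cite{BC06}).
\end{enumerate}

\begin{defi}\label{local}
A \emph{local Poincar\'e space} of dimension $2N$ is a simply connected $p$-local space $Z$ such that $H_*(Z,R)$ is free of finite rank, is concentrated in even degrees, and satisfies Poincar\'e duality with respect to a generator of $H_{2N}(Z,R)\cong R$. We also require that the stable Hurewicz map onto $H_{2N}(Z,R)$ be surjective.

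A \emph{normal map} to $Z$ consists of a simply connected space $B$ with an $R$-homology equivalence $B\to Z$, an oriented stable vector bundle $\xi$ on $B$, a closed oriented smooth $2N$-manifold $M$, and a map $f\colon M\to B$ with a stable isomorphism $\nu_M\cong f^*\xi$. We require that its \emph{class} $z=f_*[M]$ generate $H_{2N}(Z,R)$. For $N$ even, $q_z\in\Witt(\Q)$ denotes the class of the form $\langle ab,z\rangle$ on $H^N(Z,\Q)$.
\end{defi}

\begin{prop}\label{descent}
Let $V$ be a rational model of the Weyl group of $X$ that is split at $p$. Then there is a local Poincar\'e space $Z$ with $H^*(Z,\Q)\cong A(V)$ whose $p$-completion is $X/T$.
\end{prop}

\begin{proof}
We use an arithmetic square, as is done for $X$ itself in \cite{BP06}. The representations $V\otimes\Q_p$ and $V_p$ of $W$ have the same character, so we may identify them. Let $d_i$ be the degree of $y_i$. By (F2), after multiplying the $y_i$ by powers of $p$ we may regard them as classes in $H^*(BX,\Z_p)$. The resulting map $BX\to\prod K(\Z_p,2d_i)$ is an isomorphism on $H^*(-,\Z_p)\otimes\Q$. Both spaces are simply connected, with homotopy groups finitely generated over $\Z_p$, so this map is an isomorphism on $\pi_*\otimes\Q$.

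Let $F=X/T$, and let $Z_0$ be the homotopy fibre of $(y_i)\colon K(V,2)\to\prod K(\Q,2d_i)$. Since the $y_i$ form a regular sequence, $H^*(Z_0,\Q)=A(V)$. Comparing the two fibrations gives a map $Z_0\to F_\Q$ to the rationalization of $F$, and this map induces an isomorphism $\pi_*(Z_0)\otimes\Q_p\cong\pi_*(F)\otimes\Q$. Let $Z$ be the homotopy pullback of $Z_0\to F_\Q\leftarrow F$. As $\Q+\Z_p=\Q_p$, we have
\[
\pi_n(Z)=\ker\bigl(\pi_n(Z_0)\oplus\pi_n(F)\to\pi_n(F)\otimes\Q\bigr).
\]
This is a finitely generated $R$-module with rationalization $\pi_n(Z_0)$ and $p$-completion $\pi_n(F)$. So $Z\to Z_0$ is a rationalization and $Z\to F$ is a $p$-completion. The conditions of Definition~\ref{local} concern finitely generated $R$-modules. They can be checked after tensoring with $\Z_p$, where they hold by (F2) and (F3).
\end{proof}

\subsection{Normal maps with prescribed signature}
Let $\sigma_j$ be the least positive signature of a closed almost parallelizable $4j$-manifold. By \cite{MK60}, up to a power of $2$ it equals
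\[
(2^{2j-1}-1)\cdot\mathrm{numerator}\,(|B_{2j}|/4j),
\]
where $B_{2j}$ is a Bernoulli number. Krannich and Reinhold met the following condition in their study of highly connected manifolds:
\begin{equation}\label{gcd}
\gcd(\sigma_k,\sigma_{k/2})\ \text{ is a power of }2 .
\end{equation}
They verified it by computer for all even $k<2678$ \cite[Section~2]{KR20}. We will need it only for $k=4,8,12,20,24,40,44$.

\begin{theorem}\label{signT}
Let $p$ be odd, and let $Z$ be a local Poincar\'e space of dimension $4k$, where $k\ge4$ is even and satisfies \eqref{gcd}. Assume that $H^*(Z,\Q)$ is generated in degree two and that $\dim H^{2k}(Z,\Q)\ge4$. Then $H_{4k}(Z,R)$ has a generator $z$ with the following property: for every even integer $s$, there is a normal map to $Z$ of class $z$ with $\sign(M)=s$.
\end{theorem}

We begin with some notation. Choose $x\in H^2(Z,\Q)$ with $x^{2k}\ne0$. Since $2$ is a unit of $R$, we can choose the generator $z$ so that
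\begin{equation}\label{mz}
m=\langle x^{2k},z\rangle\ \text{ is a $2$-adic unit.}
\end{equation}
Let $K=[Z,BSO_{(p)}]$. The Atiyah--Hirzebruch spectral sequence collapses, so $K$ is a free $R$-module with a filtration whose quotients are the groups $H^{4j}(Z,R)$, $j\ge1$. The Pontryagin character $\ph=\sum_j\ph_j$ identifies $K\otimes\Q$ with $\bigoplus_{j\ge1}H^{4j}(Z,\Q)$. The Hirzebruch class of $\eta\in K$ is given by
\begin{equation}\label{logL}
\log L(\eta)=\sum_{j\ge1}\varepsilon_j\,\ph_j(\eta),\qquad\varepsilon_j=2^{2j}(2^{2j-1}-1)\,\frac{B_{2j}}{2j}\ne0 .
\end{equation}
Let $K_0\subset K$ consist of the classes whose $p$-local stable spherical fibration is trivial. It has finite $p$-power index. Hence $\Lambda=\log L(K_0)$ is an $R$-lattice of full rank in $\bigoplus_{j\ge1}H^{4j}(Z,\Q)$.

\begin{defi}
Let $\ell$ be a prime, and let $\mathcal L=1+\mathcal L_1+\dots+\mathcal L_k$ with $\mathcal L_j\in H^{4j}(Z,\Q)\otimes\Q_\ell$. For $\ell\ne p$, we call $\mathcal L$ \emph{$\ell$-admissible} if the numbers $\langle\mathcal L_{j_1}\cdots\mathcal L_{j_n},z\rangle$, with $j_1+\dots+j_n=k$, are the corresponding characteristic numbers of an element of $\Omega^{SO}_{4k}\otimes\Z_\ell$. For $\ell=p$, we call it \emph{$p$-admissible} if $\log\mathcal L\in\Lambda\otimes_R\Z_p$.
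\end{defi}

\begin{lemma}\label{glue}
Suppose that for every prime $\ell$ there is an $\ell$-admissible class with $\langle\mathcal L_k,z\rangle=s$. Then there is a normal map to $Z$ of class $z$ with $\sign(M)=s$.
\end{lemma}

\begin{proof}
The classes with $\langle\mathcal L_k,z\rangle=s$ form an affine space over $\Q$, with coordinates given by $\mathcal L_1,\dots,\mathcal L_{k-1}$. The $\ell$-admissible points form a nonempty open subset of its $\Q_\ell$-points. For $\ell\ne p$, admissibility means that finitely many polynomials with rational coefficients, independent of $\ell$, take values in $\Z_\ell$. So for almost all $\ell$, every point with coordinates in $\Z_\ell$ is admissible. By the Chinese remainder theorem, there is a rational class $\mathcal L$ with $\langle\mathcal L_k,z\rangle=s$ that is admissible at every prime.

Since $\mathcal L$ is rational and $p$-admissible, $\mathcal L=L(\eta)$ for some $\eta\in K_0$. Let $B$ be the homotopy pullback of $-\eta\colon Z\to BSO_{(p)}$ and $BSO\to BSO_{(p)}$, and let $\xi$ be classified by $B\to BSO$. Then $B$ is simply connected and $B\to Z$ is an $R$-homology equivalence. Let $M\xi$ be the Thom spectrum, so that $\pi_{4k}(M\xi)\otimes\Q=H_{4k}(Z,\Q)$. We claim that $z$ lies in the image of $\pi_{4k}(M\xi)$. This can be checked after localizing at each prime.

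At $p$, the spectrum $M\xi$ is equivalent to the suspension spectrum of $Z_+$, because $\eta\in K_0$. The claim then holds by Definition~\ref{local}. Let $\ell\ne p$. The fibre of $B\to BSO$ is simply connected and $p$-local, so $M\xi\to MSO$ is a mod $\ell$ equivalence. Its cofibre, localized at $\ell$, is therefore rational. Consequently $M\xi_{(\ell)}$ is the homotopy pullback of
\[
M\xi_\Q\longrightarrow MSO_\Q\longleftarrow MSO_{(\ell)} .
\]
The image of $z$ in $\Omega_{4k}^{SO}\otimes\Q$ has the characteristic numbers defined by $\mathcal L$. By admissibility it comes from $\Omega^{SO}_{4k}\otimes\Z_{(\ell)}$, so $z$ lifts to $\pi_{4k}(M\xi_{(\ell)})$.

The Pontryagin--Thom construction now gives a normal map of class $z$. By the signature theorem, $\sign(M)=\langle\mathcal L_k,z\rangle=s$.
\end{proof}

The argument at $p$ applies to any $\eta\in K_0$ and produces a normal map whose class is a unit multiple of $z$. Since signatures are integers, we obtain
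\begin{equation}\label{integral}
\langle L_k(\eta),z\rangle\in R\qquad\text{for all }\eta\in K_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{signT}]
We verify the hypothesis of Lemma~\ref{glue} at each prime.

\emph{The prime $2$.} The spectrum $MSO_{(2)}$ is a wedge of Eilenberg--MacLane spectra (see \cite{St68}). So every collection of $2$-adic integers is the collection of Pontryagin numbers of an element of $\Omega_{4k}^{SO}\otimes\Z_2$. Write $k=t+k'$, where $t$ is a power of $2$ and $0\le k'<t$. For $c\in\Z_2$, let $\mathcal L$ be the Hirzebruch class associated with the total Pontryagin class
\[
(1+x^2)^{2k'+1}\,(1+c\,x^{2t}).
\]
It is $2$-admissible by \eqref{mz}. As $x^{4t}=0$, we have
\[
\mathcal L=(x/\tanh x)^{2k'+1}\,(1+h_t\,c\,x^{2t}),\qquad h_t=2^{2t}(2^{2t-1}-1)\,|B_{2t}|/(2t)!\,.
\]
The number $h_t$ is a $2$-adic unit because $t$ is a power of $2$. The first factor has $2$-integral coefficients, and its coefficient of $x^{2k'}$ is $\sign(\mathbb{CP}^{2k'})=1$. Thus $\langle\mathcal L_k,z\rangle=m(d+h_tc)$ for some $d\in\Z_{(2)}$ independent of $c$. This equals $s$ for a suitable $c$.

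\emph{Odd primes $\ell\ne p$.} By \eqref{gcd}, we can write $s=c_1\sigma_k+c_2\sigma_{k/2}^2$ with $c_1,c_2\in\Z_\ell$. A nondegenerate quadratic form of rank at least $4$ over $\Q_\ell$ represents every element. So there is a class $a$ of degree $2k$ with $\langle a^2,z\rangle=2c_2\sigma_{k/2}^2$. Let $b$ be the class of degree $4k$ with $\langle b,z\rangle=s$, and let $P_j$ be an almost parallelizable $4j$-manifold of signature $\sigma_j$. Then $\mathcal L=1+a+b$ has the characteristic numbers of $c_1[P_k]+c_2[P_{k/2}\times P_{k/2}]$.

\emph{The prime $p$.} Let $g$ be a positive integer that generates $(\Z/p^2)^\times$. By the Adams conjecture \cite{Qu71}, $(\psi^g-1)K\subset K_0$. So for every $\eta\in K\otimes_R\Z_p$, formula \eqref{logL} gives a $p$-admissible class
\[
\mathcal L(\eta)=\exp\Bigl(\sum_j\theta_j\,\ph_j(\eta)\Bigr),\qquad\theta_j=(g^{2j}-1)\,\varepsilon_j .
\]
The $p$-adic valuation of $g^{2j}-1$ is that of the denominator of $B_{2j}/4j$. Hence $\theta_j$ and $\sigma_j$ have the same $p$-adic valuation. Put $S(\eta)=\langle\mathcal L(\eta)_k,z\rangle$. By \eqref{integral} and continuity, $S$ takes values in $\Z_p$. We show that it takes all values.

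If $p\nmid\sigma_k$, take $\eta$ of filtration $4k$. Then $S(\eta)=\theta_k\langle\ph_k(\eta),z\rangle$, which ranges over $\Z_p$. If $p\mid\sigma_k$, then $\theta_{k/2}$ is a unit by \eqref{gcd}. Choose a linear map $a\mapsto\eta(a)$ from $H^{2k}(Z,R)\otimes\Z_p$ to $K\otimes_R\Z_p$ such that $\ph(\eta(a))$ is $a$ plus terms of higher degree. Then
\[
S(\eta(a))=\tfrac12\,\theta_{k/2}^2\,\langle a^2,z\rangle+\theta_k\,\langle\ph_k(\eta(a)),z\rangle .
\]
The first term is a unimodular quadratic form over $\Z_p$. The second is linear in $a$, and it has values in $\Z_p$ because $S$ does. After completing the square, the function becomes the first term plus a constant in $\Z_p$. A unimodular form of rank at least $3$ over $\Z_p$, $p$ odd, contains a hyperbolic plane, so it represents every element of $\Z_p$.
\end{proof}

\subsection{Proof of Theorem~\ref{MainT}}
In view of Theorem~\ref{obsT}, it remains to construct the smoothings.

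Suppose that $W$ contains a reflection of order two. If $N\le2$, then by (F1) $X$ is the $p$-completion of a Lie group, and we take its flag manifold. Let $N\ge3$ and let $p$ be odd. Propositions~\ref{even} and~\ref{descent} give a local Poincar\'e space $Z$ with $p$-completion $X/T$, coming from a model with $w(V)=0$. A generator $z$ of its top homology is stably spherical, so there is a normal map of class $z$ with $B=Z$ and $\xi$ trivial. If $N$ is even, then $q_z=0=\sign(M)$. Proposition~\ref{surgery} now gives a stably parallelizable smoothing.

If $p=2$, then by (F1) it suffices to treat $X=DI(4)$, since a product of stably parallelizable manifolds is stably parallelizable. Here $N=21$, and the same argument applies, using case (c) of Proposition~\ref{surgery}. In all these cases the smoothing has positive dimension, and its Pontryagin and Stiefel--Whitney numbers vanish. So it is an oriented boundary. This proves (1).

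Now suppose that $W$ has no reflection of order two and is not obstructed. If $W$ is trivial, then $X/T$ is a point. Otherwise $p$ is odd, and by (F1) $X/T$ is a product of flag varieties of exotic factors. For a factor with Weyl group $C_m$, the group is the $p$-complete sphere of dimension $2m-1$. Its flag variety maps to $BT$ by a $(2m-1)$-connected map, so the inclusion of $\mathbb{CP}^{m-1}$ lifts to it and gives a smoothing. We may therefore assume that $W$ is as in Corollary~\ref{four}.

That corollary provides a model $V=V_1\oplus\dots\oplus V_n$, where each $V_i$ is one of the models of Theorem~\ref{Table} and is split at $p$. The corresponding spaces $Z_i$ of Proposition~\ref{descent} have dimensions $4k$ with $k\in\{4,8,12,20,24,40,44\}$. The rank of $H^{2k}(Z_i,\Q)$ is $4$ for $G_4$, by Example~\ref{ExG4}. In the other cases it is at least the absolute value of the signature, which is at least $4$. All the signatures are even. So Theorem~\ref{signT} gives normal maps from manifolds $M_i$ to the $Z_i$, of classes $z_i$, with $\sign(M_i)=\sign(q_{z_i})$.

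Their product is a normal map from $M=\prod M_i$ to $Z=\prod Z_i$, of class $z=z_1\times\dots\times z_n$, and $\sign(M)=\sign(q_z)$. By Corollary~\ref{four}, $q_z$ is similar to an integer divisible by $4$. Since $4\qf c=\pm4$ for every $c\in\Q^\times$, the class $q_z$ is itself an integer. Hence $q_z=\sign(M)$ in $\Witt(\Q)$, and Proposition~\ref{surgery} gives a smoothing. This proves (3). \qed

\appendix
\section{Local surgery}\label{AA}
Surgery with coefficients in a subring of $\Q$ is developed in \cite{TW79}. We need only the simply connected, even-dimensional case, which we deduce here from the classical theory \cite{Wa70}. We use the terminology of Definition~\ref{local}.

\begin{prop}\label{surgery}
Let $Z$ be a local Poincar\'e space of dimension $2N\ge6$, and let $(B,\xi,M,f)$ be a normal map to $Z$ of class $z$. Assume one of the following:
\begin{enumerate}
\item[(a)] $N$ is even and $q_z=\sign(M)$ in $\Witt(\Q)$;
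\item[(b)] $N$ and $p$ are odd;
\item[(c)] $N=21$, $p=2$ and $\xi$ is trivial.
\end{enumerate}
Then $f$ is normally bordant to an $R$-homology equivalence $M'\to B$ with $M'$ simply connected.
\end{prop}

\begin{proof}
We first factor $f$ through a finite simply connected complex $Y$ such that $Y\to B$ is an $R$-homology equivalence. Start with $Y=M$, and attach finitely many cells of dimensions $1$ and $2$ to make it simply connected. The lowest nonzero group $H_j(B,Y;R)$ is finitely generated and equals $\pi_j(B,Y)\otimes R$, so we can kill it with finitely many $j$-cells. Do this for all $j\le2N$. The only remaining group is $H_{2N+1}(B,Y;R)$, which is a submodule of the free module $H_{2N}(Y,R)$. Attaching $(2N+1)$-cells along a basis of it completes the construction.

By \cite[Theorem~1.2]{Wa70}, we may assume that $f\colon M\to Y$ is $N$-connected. Since $z$ is a generator, $H_*(M,R)\to H_*(Y,R)$ is split surjective. By duality, its kernel is a free $R$-module $E$ concentrated in degree $N$, on which the intersection form $\lambda$ is nonsingular. Moreover, $E=\pi_{N+1}(f)\otimes R$.

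We claim that there are elements of $\pi_{N+1}(f)$ that form a basis of a Lagrangian summand of $E$ and have self-intersection $\mu=0$. In case (a), the class of $E\otimes\Q$ in $\Witt(\Q)$ is $\sign(M)-q_z=0$. So $E\otimes\Q$ has a Lagrangian, and its intersection with $E$ is a Lagrangian summand. After clearing denominators prime to $p$, a basis of it comes from $\pi_{N+1}(f)$, and $2\mu(x)=\lambda(x,x)=0$. In case (b), the form $\lambda$ is alternating, so it has a Lagrangian summand. Multiplying a basis by $2$ makes $\mu\in\Z/2$ vanish. In case (c), we have $E/2E=H_{21}(M,\F_2)$, so the Arf invariant of $\mu$ is the Kervaire invariant of the framed manifold $M$. By Browder's theorem \cite{Br69}, this invariant vanishes in dimensions not of the form $2^j-2$, and in particular in dimension $42$. So $E/2E$ has a symplectic basis on which $\mu$ vanishes, and we lift it to a symplectic basis of $E$. This proves the claim.

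Since $N\ge3$, these elements are represented by disjointly embedded spheres on which normal surgery can be performed \cite[Theorems~1.1 and~5.2]{Wa70}. The surgeries kill $E$, leave the rest of the $R$-homology unchanged, and preserve simple connectivity.
\end{proof}

\end{document}
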